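\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\HH{{\mathbb H}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\reg{{\rm reg}}
\def\st{{\rm st}}
\def\sst{{\rm ss}}
\def\bs{\backslash}
\def\bss{{\bs\!\bs}}
\def\Fcal{{\mathcal F}}
\def\Ocal{{\mathcal O}}
\def\Xcal{{\mathcal X}}
\newcommand\dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the hyperplanes that a period map omits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
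Looijenga and Swierstra gave conditions under which a period map to a type IV
domain or a complex ball has arithmetic monodromy and omits exactly an
arrangement of hyperplanes determined by the singular fibers. We derive their
theorem from an elementary inequality, without compactifying the target. Two
clauses of the original statement need a correction, as we show by an example.
The corrected theorem singles out the omitted hyperplanes by their local
monodromy.
\end{abstract}

\maketitle

\section*{Introduction}
The moduli spaces of quartic curves, cubic threefolds and cubic fourfolds are
identified by their period maps with complements of locally symmetric divisors.
The main result of Looijenga and Swierstra \cite[Corollary 2.2]{ls} gives a
general reason for this. It concerns a geometric invariant theory quotient
which is polarized by a Hodge bundle and on which the period map is an open
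embedding away from codimension two. It asserts that the monodromy group is
arithmetic, that the image is the complement of the hyperplanes which occur as
the kernel of restriction to the smooth part of a degenerate fiber, and that a
certain extension of the local system over the boundary is \emph{tight}. The
proof relies on regular singularities and the Baily--Borel compactification
and, for the last assertion, on the arrangement compactifications of
\cite{looijenga} and an analysis of their topology. The method was applied to
cubics in \cite{ls3} and \cite{looijenga4} (see \cite{laza} for another
approach), and these compactifications remain the standard tool in later work
such as \cite{yz} and \cite{shen}.

We give a proof that needs none of this machinery and treats type IV domains
and balls together. Let $\nu$ measure the size of the invariants in the Hodge
metric, and let $\delta_v$ be the absolute value of the normalized period of a
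lattice vector $v$. Compactness of the quotient yields
\[
\nu\cdot\min_{v\in A}\delta_v\le\text{const},
\]
where $A$ is a finite union of monodromy orbits. So the invariants are
meromorphic on the period domain, and the image of the period map is the
complement of their polar divisor. The same inequality bounds $\nu$ on a
general orbit of the full arithmetic group, which forces the monodromy group to
have finite index.

The statement in \cite{ls} cannot be proved word for word, because two of its
clauses fail in an example that satisfies all its hypotheses. First, a kernel
hyperplane may meet the image of the period map. We prove that the omitted
hyperplanes are exactly those kernels in which no nonzero vector has a finite
orbit under the local monodromy group. Second, the extension defined by the
smooth parts of the fibers may be smaller than the direct image of the local
system. What is true is that this direct image is itself a boundary extension
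on the quotient. With these two amendments we obtain the theorem, as Corollary
\ref{cor:main}, under the original hypotheses and without the restriction on
the dimension. Remark \ref{rem:compare} gives the exact comparison.

Several ingredients are due to others. That a bounded period together with an
unbounded Hodge norm pushes the period point towards a hyperplane is the
observation of \cite[Lemma 1.2]{ls}, and our inequality is a global form of it.
Extending automorphic forms across a boundary of codimension two is the basic
device of \cite{looijenga} and of \cite[Proposition 1.10]{ls}. The product in
Lemma \ref{lemma:product} is a generating function for series
$\sum_v(v\cdot\alpha)^{-d}$ of the kind used in \cite{looijenga}, and Lemma
\ref{lemma:proper} adapts the proof of Mahler's compactness criterion. No
result of \cite{ls} or \cite{looijenga} is assumed.

Section \ref{sect:estimate} deals with an abstract open subset of a period
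domain, and its core is Proposition \ref{prop:image}. Section
\ref{sect:geometry} passes to families of varieties by means of the Kempf--Ness
theorem and contains the main result. Section \ref{sect:example} presents the
example and is not needed for the proof.

Varieties are complex and irreducible, and neighborhoods refer to the Hausdorff
topology. By \emph{Hartogs' theorem} we mean that holomorphic functions on a
normal space extend across analytic subsets of codimension $\ge2$. We cite
\cite{ls} in its arXiv version.

\section{An estimate for certain period maps}\label{sect:estimate}

\subsection*{Periods of lattice vectors}
Let $\Lambda$ be a lattice with an integral symmetric bilinear form of signature
$(\operatorname{rk}\Lambda-2,2)$ and put $H=\CC\otimes\Lambda$. Let the group
$\mu_l$ of $l$th roots of unity, $l\ge1$, act on $\Lambda$ by isometries, with
only faithful characters occurring in $H$. Then $H(\QQ)$ is a vector space over
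$E=\QQ(\mu_l)$, and $\CC\otimes_EH(\QQ)$ is the eigenspace $H_\chi$ of the
tautological character. Let $H_{\chi,+}$ be a connected component of
\[
\{\alpha\in H_\chi:\ \alpha\cdot\alpha=0,\ \|\alpha\|^2:=-\alpha\cdot\bar\alpha>0\},
\]
a set we assume nonempty. Then $\DD=\PP(H_{\chi,+})$ is a type IV domain if
$l\le2$ and a ball if $l\ge3$. Let $\G'$ be the group of $\mu_l$-equivariant
isometries of $\Lambda$ that preserve $\DD$. It acts properly on $\DD$. A
subgroup $\G\subset\G'$, which we now fix, is \emph{arithmetic} if it has finite
index.

A nonzero $v\in H(\QQ)$ defines a hyperplane $v^\perp\subset H_\chi$. The set
$\DD_v=\DD\cap\PP(v^\perp)$ is either empty or a connected totally geodesic
hypersurface, and in the second case it determines the line $Ev$. For
$x=[\alpha]\in\DD$ and $v\in H(\RR)$ put
\begin{equation}\label{eq:norm}
\delta_v(x)=\frac{|v\cdot\alpha|}{\|\alpha\|},\qquad
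|v|_x^2=v\cdot v+4\delta_v(x)^2 .
\end{equation}
The Hodge norm $|\ |_x$ comes from reversing the sign of the form on the negative
plane spanned by the real and imaginary parts of $\alpha$. So it is a Euclidean
norm, with $|v|_x^2\ge|v\cdot v|$ and $|v|_x\ge\delta_v(x)$.

Call $A\subset\Lambda-\{0\}$ \emph{admissible} if it is $\G$-invariant and
$v\cdot v$ is bounded on it. From \eqref{eq:norm} we read off a finiteness
property:
\begin{enumerate}
\item[(F)] given a compact subset of $\DD$ and a number $R$, only finitely many
$v\in A$ satisfy $\delta_v\le R$ somewhere on that subset.
\end{enumerate}
Hence $\delta_A=\min_{v\in A}\delta_v$ is continuous (we put
$\delta_\emptyset=\infty$), and its zero set $\DD_A=\bigcup_{v\in A}\DD_v$ is a
locally finite union of hypersurfaces. By \eqref{eq:norm}, $\DD_v$ is empty if
$v\cdot v\le0$.

\subsection*{Near a boundary point}
Let $\Omega\subset\DD$ be nonempty, open and $\G$-invariant.

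\begin{definition}
A \emph{small completion} of $\G\bs\Omega$ consists of a normal projective
variety $M\subset\PP^n$ and $\G$-invariant holomorphic functions
$\sigma_0,\dots,\sigma_n$ on the cone over $\Omega$ in $H_{\chi,+}$. These must be
homogeneous of a common degree $-d<0$ and have no common zero, and
$q=[\sigma_0:\cdots:\sigma_n]$ must induce an isomorphism of $\G\bs\Omega$ onto
the complement $M^f$ of a Zariski closed subset $M_\infty\subset M$ of
codimension $\ge2$.
\end{definition}

Fix a small completion, and define a $\G$-invariant function on $\Omega$ by
\[
\nu([\alpha])=\|\alpha\|\max_j|\sigma_j(\alpha)|^{1/d}.
\]
A Veronese embedding does not change $\nu$, so we may assume $d>\dim H$.

Let $o\in M$. Choose a decreasing basis of connected open neighborhoods $U$ of
$o$ and a nested system of components $\widetilde U$ of $q^{-1}U$, with
stabilizers $\G_U\subset\G$. Since $M$ is normal, $U^f=U\cap M^f$ is connected,
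so that $q^{-1}U=\G\widetilde U$ and $U^f=\G_U\bs\widetilde U$. Put
\[
W_o=\{v\in H(\QQ):\ \G_Uv\text{ is finite for small }U\}.
\]
This is an $E$-subspace, and other choices replace it by a $\G$-translate. For
$o\in M^f$ it is all of $H(\QQ)$. Take $j$ such that the $j$th coordinate of $o$
is nonzero and put
\[
\phi_v([\alpha])=(v\cdot\alpha)^d\sigma_j(\alpha).
\]
For small $U$, the functions $|\phi_v|$ and $(\nu\delta_v)^d$ agree on
$\widetilde U$ up to a factor that is independent of $v$ and bounded away from
$0$ and $\infty$.

\begin{lemma}\label{lemma:bounded}
If $v\in W_o$, then $\nu\delta_v$ is bounded on $\widetilde U$ for small $U$.
\end{lemma}
\begin{proof}
The elementary symmetric functions of the $\phi_w$, $w\in\G_Uv$, descend to
$U^f$. They extend to $U$ by Hartogs' theorem, so they are bounded near $o$.
\end{proof}

There is a converse for periods without zeros.

\begin{lemma}\label{lemma:product}
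Let $B$ be admissible with $\DD_B\cap\Omega=\emptyset$, and let $R>0$. Then there
are $U$ and $c>0$ such that on $\widetilde U$ we have $\nu\delta_v\ge c$ for all
$v\in B$, and $\nu\delta_v>R$ for all $v\in B-W_o$.
\end{lemma}
\begin{proof}
It suffices to prove this with $|\phi_v|$ in place of $\nu\delta_v$. For small
$U$ the product
\[
\Phi(x,z)=\prod_{v\in B}\Bigl(1-\frac{z}{\phi_v(x)}\Bigr)
\]
converges locally uniformly on $\widetilde U\times\CC$, by \eqref{eq:norm} and
because $d>\operatorname{rk}\Lambda$. It descends to $U^f\times\CC$ and hence
extends to $U\times\CC$, with $\Phi(o,0)=1$. Choose $c>0$ and $R'>R$ such that
$\Phi(o,z)\ne0$ for $|z|\le c$ and for $|z|=R'$. After shrinking $U$, this holds
at all points of $U$. Then $|\phi_v|>c$ and $|\phi_v|\ne R'$ on the connected set
$\widetilde U$. So if $|\phi_v|\le R$ somewhere on $\widetilde U$, then
$|\phi_v|<R'$ everywhere on it. The $v\in B$ with the latter property form a
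$\G_U$-invariant set, which is finite by (F). Hence they lie in $W_o$.
\end{proof}

The next lemma can be skipped if one takes for granted, as is done in \cite{ls},
that the Hodge norm tends to infinity at the boundary.

\begin{lemma}\label{lemma:proper}
If $W_o\ne H(\QQ)$, then $\nu(x)\to\infty$ as $q(x)\to o$.
\end{lemma}
\begin{proof}
Otherwise $\nu$ is bounded on a sequence $(x_i)$ that eventually lies in every
$\widetilde U$. Lemma \ref{lemma:product} bounds $|v|_{x_i}$ away from zero,
uniformly over the nonzero isotropic $v\in\Lambda$, and the nonisotropic ones have
$|v|_{x_i}\ge1$. The covolume of $\Lambda$ for $|\ |_x$ does not depend on $x$. So
by Minkowski's theorem on successive minima, the covering radii of $\Lambda$ for
the norms $|\ |_{x_i}$ have a common bound $\rho$.

The space $H(\RR)$ with its two quadratic forms is independent of $x$ up to
isomorphism. It has a basis of vectors with $v\cdot v<0$, and a large multiple of
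this basis remains such a basis when its members are moved by at most $\rho$.
Hence there is a $b$ such that for each $i$, $\Lambda$ contains a basis of
$H(\QQ)$ whose members satisfy $v\cdot v<0$ and $|v|_{x_i}\le b$. Lemma
\ref{lemma:product}, applied to $\{v\in\Lambda:-b^2\le v\cdot v<0\}$, puts this
basis in $W_o$ for large $i$. This is a contradiction.
\end{proof}

\subsection*{A global inequality}
For the rest of this section we assume that
\begin{equation}\label{eq:hyp}
0\ne W_o\ne H(\QQ)\quad\text{for all }o\in M_\infty .
\end{equation}
By Lemma \ref{lemma:proper}, $\nu$ is then a proper function on $\G\bs\Omega$. In
particular it tends to infinity at every boundary point of $\Omega$ in $\DD$.

By Lemma \ref{lemma:bounded}, every point of $M$ has a neighborhood $U$ such that
$\nu\delta_v$ is bounded on $\widetilde U$ for some nonzero $v\in\Lambda$.
Finitely many of these neighborhoods cover $M$. If $A$ is the union of the
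$\G$-orbits of the corresponding vectors, then there is a constant $C$ with
\begin{equation}\label{eq:main}
\nu\,\delta_A\le C\quad\text{on }\Omega .
\end{equation}

\begin{proposition}\label{prop:image}
The set $\DD-\Omega$ is a union of hypersurfaces $\DD_v$ with $v\in A$, and $\G$ is
arithmetic.
\end{proposition}
\begin{proof}
By \eqref{eq:main}, the boundary of $\Omega$ in $\DD$ lies in $\DD_A$. Since
$\DD-\DD_A$ is connected and dense, it is contained in $\Omega$. Now
\eqref{eq:main} says that the $\sigma_j$ are meromorphic over $\DD$, with poles
over $\DD_A$ only. Their poles make up a divisor $Z\subset\DD$, which is thus a
union of some of the $\DD_v$. Clearly $Z$ misses $\Omega$. Near a point outside $Z$
the function $\nu$ is bounded, so that point lies in $\Omega$. Hence
$\Omega=\DD-Z$.

The set $A'=\G'A$ is admissible, so we can choose $x$ with $\delta_{A'}(x)>0$. On
the orbit $\G'x$ we have $\delta_A\ge\delta_{A'}(x)$. This orbit therefore lies in
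$\Omega$, and by \eqref{eq:main} $\nu$ is bounded on it. So $\G\bs\G'x$ is a closed
discrete subset of a compact part of $\G\bs\Omega$, hence finite. As $x$ has finite
stabilizer, $\G$ has finite index in $\G'$.
\end{proof}

\subsection*{The omitted hyperplanes}
To decide which hyperplanes occur, we remove from \eqref{eq:main} those along
which there is no pole. Let $B$ consist of the $v\in A$ with
$\DD_v\cap\Omega=\emptyset$ and of all nonzero isotropic vectors of $\Lambda$. This
set is admissible, and $\Omega=\DD-\DD_B$.

\begin{lemma}\label{lemma:sharp}
The function $\nu\min(1,\delta_B)$ is bounded on $\Omega$.
\end{lemma}
\begin{proof}
Let $x\in\Omega$ and $r=\min(1,\delta_B(x))$. We use an invariant metric on $\DD$.
Since $\DD$ is homogeneous, the constants implied by $\lesssim$ below do not
depend on $x$. For $v\in A$ and $\dist(x,y)\le1$ we have
\[
|\delta_v(x)-\delta_v(y)|\lesssim|v|_x\dist(x,y)\lesssim(1+\delta_v(x))\dist(x,y).
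\]
Let $A_x=\{v\in A:\delta_v(x)<r/2\}$, a set disjoint from $B$. It follows that
for a fixed small $\epsilon>0$, all $v\in A-A_x$ satisfy $\delta_v\ge r/4$ on the
ball $Q$ of radius $\epsilon r$ about $x$. In particular $Q\subset\Omega$.

The members of $A_x$ have bounded norm $|\ |_x$. The difference $u$ of two distinct
ones has $\delta_u(x)<r$, so it is not isotropic, and so $|u|_x\ge1$. Hence
$\#A_x\lesssim1$. For $v\in A_x$ the hypersurface $\DD_v$ is nonempty, and
$\delta_v=c_v\sinh\dist(\,\cdot\,,\DD_v)$ if the metric is suitably scaled. Here
$c_v>0$ depends only on the $\G$-orbit of $v$, so it takes finitely many values.
The $\DD_v$ are mutually congruent homogeneous submanifolds of real codimension
two, and therefore the mean of $1/\delta_v$ over $Q$ is $\lesssim1/r$.

By \eqref{eq:main}, the mean of $\nu$ over $Q$ is now $\lesssim1/r$. On the other
hand, $Q$ has a holomorphic lift $\alpha$ with $\frac12\le\|\alpha\|\le2$, and
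$\nu/\|\alpha\|$ is plurisubharmonic. The mean value inequality gives
$\nu(x)\lesssim1/r$.
\end{proof}

\begin{proposition}\label{prop:which}
The set $\DD-\Omega$ is the union of the $\G$-translates of the $\DD_w$ for which
$W_o=Ew$ for some $o\in M_\infty$.
\end{proposition}
\begin{proof}
Suppose that $W_o=Ew$. For small $U$ the function $\nu$ is large on
$\widetilde U$, so that $\nu\delta_B$ is bounded there by Lemma \ref{lemma:sharp}.
By Lemma \ref{lemma:product}, some $v\in B$ lies in $W_o$. Hence $\DD_w=\DD_v$
misses $\Omega$.

Conversely, let $\DD_w$ be one of the hypersurfaces that make up $\DD-\Omega$.
Choose $x\in\DD_w$ lying on no $\DD_v$ with $v\in H(\QQ)-Ew$, and points
$x_i\in\Omega$ tending to $x$ such that $q(x_i)$ has a limit $o$. Then
$\nu(x_i)\to\infty$ and $o\in M_\infty$. Choose a basis of $W_o$ in $\Lambda$ and a
neighborhood $U$ for which Lemma \ref{lemma:bounded} applies to all its members.
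For large $i$ we have $x_i\in\g_i\widetilde U$ with $\g_i\in\G$, so that
$\delta_{\g_iv}(x_i)\to0$ for each basis vector $v$. By (F), the vectors $\g_iv$ are
constant along a subsequence, and then they are orthogonal to $x$. Thus
$\g_iW_o=Ew$.
\end{proof}

\section{The geometric setting}\label{sect:geometry}

Let $f:\Xcal\to S$ be a projective family of pure relative dimension $m$, smooth
over a smooth open-dense $j:S^\circ\subset S$. Write $f_\reg$ for the restriction
of $f$ to the locus where it is smooth and $X_{s,\reg}$ for the fibers of $f_\reg$.
Given $0<k\le m$, let $\HH$ be the transcendental part of $R^{2k}f_*\CC(k)$ on
$S^\circ$, that is, the orthogonal complement of the monodromy invariants. It is
\emph{of type IV} if $h^{1,-1}=1$ and $h^{p,-p}=0$ for $p>1$. The following notions
are from \cite{ls}.

\begin{definition}
A \emph{geometric Hodge bundle} is a line bundle $\Fcal$ on $S$ with an embedding
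in $R^{2k}f_{\reg*}f_\reg^{-1}\Ocal_S(k)$ which maps each fiber $\Fcal(s)$
injectively to $H^{2k}(X_{s,\reg},\CC)(k)$ and which over $S^\circ$ identifies
$\Fcal$ with $R^{k-1}f_*\Omega^{k+1}_{\Xcal/S}$. It has \emph{proper norm} if the
Hodge norm of a local generator at $s$ is bounded if and only if the local
monodromy group $\G_s$ is finite.

We call $\HH$ \emph{tight at $s$} if the stalk $(j_*\HH)_s$, acting by periods,
generates exactly the module $\Fcal^*_s$ and, in case $\G_s$ is infinite, the Hodge
norm on $\Fcal^*$ tends to zero at $s$. In the language of \cite{ls}, $j_*\HH$ is then
a boundary extension at $s$.
\end{definition}

A rational $2k$-cycle on $X_{s,\reg}$ can be moved into all nearby fibers, and so
defines a $\G_s$-invariant rational vector in a nearby fiber $H$ of $\HH$. Let $V_s$
be the space of these vectors. If $\alpha$ generates $\Fcal$ at $s$ and $v\in V_s$,
then $v\cdot\alpha$ is holomorphic at $s$, where its value is the period of
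$\alpha(s)$ over the cycle. By definition, therefore,
\begin{equation}\label{eq:unit}
v\cdot\alpha\ \text{ is a unit at $s$ for some }v\in V_s.
\end{equation}

We now list the hypotheses of \cite[Corollary 2.2]{ls}. The base $S$ is normal and
projective, a group $G\times\mu_l$ acts on $f$, with $G$ connected and semisimple,
and $\Fcal$ is an equivariant ample line bundle on $S$, with stable and semistable
loci $S^\st\subset S^\sst$ for $G$. Moreover:
\begin{enumerate}
\item[(i)] $\HH$ is of type IV;
\item[(ii)] $\mu_l$ acts fiberwise, and by $\chi$ on $H^{1,-1}$;
\item[(iii)] the open set $S^f$ where $\HH_\chi$ has finite local monodromy lies in
$S^\st$;
\item[(iv)] $G\bss(S^\sst-S^f)$ has codimension $\ge2$ in $G\bss S^\sst$;
\item[(v)] $\Fcal|S^\sst$ is a geometric Hodge bundle with proper norm.
\end{enumerate}
The eigenspaces of $H$ for the nonfaithful characters of $\mu_l$ add up to a
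rational summand of type $(0,0)$. It has finite monodromy and no periods, and we
discard it. We are then in the setting of Section \ref{sect:estimate}, with $\G$ the
monodromy group of $\HH$, or equivalently of $\HH_\chi$. The period map
$P:\widetilde S^f\to\DD$ is defined on the normal ramified $\G$-covering
$\widetilde S^f$ of $S^f$. We replace $G$ by its universal cover, so that it acts on
$\widetilde S^f$. The last hypothesis is:
\begin{enumerate}
\item[(vi)] $P$ induces an open embedding $G\bs\widetilde S^f\to\DD$.
\end{enumerate}
For $s\in S^\sst$ let $K_s=V_s^\perp\subset H_\chi$ be the kernel of
$H_\chi\to H^{2k}(X_{s,\reg},\CC)_\chi$. The pair $(K_s,\G_s)$ is well defined up to
the action of $\G$.

\begin{corollary}\label{cor:main}
Under these hypotheses the following hold.
\begin{enumerate}
\item The group $\G$ is arithmetic.
\item Consider the points $s\in S^\sst-S^f$ with closed orbit in $S^\sst$ for which
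$K_s$ is a hyperplane meeting $H_{\chi,+}$ and
\begin{equation}\tag{$*$}
\text{no nonzero vector of $K_s$ has a finite $\G_s$-orbit.}
\end{equation}
The $\G$-translates of these $K_s$ form finitely many orbits and cut out a locally
finite arrangement on $\DD$. Its complement $\DD^\circ$ is the exact image of $P$, and
$P$ induces an isomorphism $G\bs S^f\cong\G\bs\DD^\circ$.
\item The variation $\HH$ is tight at every point with closed orbit in $S^\sst$. It is
also tight at every point of $S^\sst$ that lies on no divisor contained in
$S^\sst-S^f$.
\end{enumerate}
\end{corollary}

Put $\Omega=P(\widetilde S^f)$ and let $\pi:S^\sst\to M=G\bss S^\sst$ be the quotient
map. By (iii), (iv) and (vi), $\G\bs\Omega=G\bs S^f$ is an open subset $M^f$ of the
normal projective variety $M$, with complement of codimension $\ge2$. Over $S^\circ$,
(v) identifies $\Fcal$ with the pull-back of the tautological line bundle on $\DD$.
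This identification is $G$-equivariant, since linearizations for a semisimple group
are unique \cite[Proposition 1.4]{git}. It extends to $\widetilde S^f$ because the
norm is locally bounded there, and the extension is an isomorphism by
\eqref{eq:unit}. So invariant sections $\sigma_0,\dots,\sigma_n$ of a power
$\Fcal^{\otimes d}$ that embed $M$ make $M$ a small completion of $\G\bs\Omega$. These
sections have no common zero on $S^\sst$. Hence near any $s\in S^\sst$, with $\alpha$ a
generator of $\Fcal$ at $s$, we have up to factors bounded away from $0$ and $\infty$
\begin{equation}\label{eq:compare}
\nu\circ P\asymp\|\alpha\|,\qquad(\nu\delta_v)\circ P\asymp|v\cdot\alpha|.
\end{equation}
It remains to compare local monodromy on $S$ and on $M$. Let $W_s\subset H(\QQ)$ be
the space of vectors with finite $\G_s$-orbit.

\begin{lemma}\label{lemma:closed}
If $s$ has closed orbit in $S^\sst$ and $o=\pi(s)$, then $W_s=W_o$ for compatible
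choices.
\end{lemma}
\begin{proof}
By continuity of $\pi$ we can choose the $\widetilde U$ to contain the periods of the
chosen branch near $s$. Then $\G_s\subset\G_U$, and so $W_o\subset W_s$. The dimensions
agree once we show that for small $U$, a subgroup of finite index of $\G_U$ is conjugate
to a subgroup of $\G_s$.

Let $G_c\subset G$ be maximal compact. By the Kempf--Ness theorem \cite{kn,kirwan},
there is a compact set $\Sigma\subset S^\sst$ which meets each closed orbit in one
$G_c$-orbit and meets no other orbit. Moreover, if $t$ is stable and $t,gt\in\Sigma$,
then $g\in G_c$. We may assume $s\in\Sigma$. By the slice theorem for compact groups
\cite[II.5]{bredon}, the orbit $G_cs$ has an invariant open neighborhood $N$ that fibers
equivariantly over it, with an arbitrarily small fiber over $s$. As $G_c$ is semisimple,
$\pi_1(G_cs)$ is finite. So by the homotopy sequence of $N\cap S^\circ\to G_cs$ (we take
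$S^\circ$ invariant), the stabilizer in $\G$ of any component of the preimage of $N$ in
$\widetilde S^f$ has a subgroup of finite index that is conjugate to a subgroup of $\G_s$.

Take $U$ so small that $\Sigma\cap\pi^{-1}U\subset N$, and let
$\widetilde\Sigma\subset\widetilde S^f$ be the preimage of $\Sigma$. The map
$P:\widetilde\Sigma\to\Omega$ is onto and its fibers are $G_c$-orbits. It is proper,
because $\G$ acts properly on both sides and $\Sigma\cap S^f\to M^f$ is proper. The
preimage of $\widetilde U$ in $\widetilde\Sigma$ is therefore connected. It lies over $N$
and is $\G_U$-invariant, so $\G_U$ stabilizes one of the above components.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Over each $o\in M_\infty$ lies a point $s\notin S^f$ with closed orbit. We have
$0\ne V_s\subset W_s$ by \eqref{eq:unit}, and $W_s\ne H(\QQ)$ since $\G_s$ is infinite. So
\eqref{eq:hyp} holds by Lemma \ref{lemma:closed}, and Proposition \ref{prop:image} gives (1).

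Propositions \ref{prop:image} and \ref{prop:which} give (2) for the collection of those
$W_s^\perp\subset H_\chi$ that are hyperplanes meeting $H_{\chi,+}$. This is the stated
collection. Indeed, $W_s^\perp\subset K_s\ne H_\chi$, and $W_s^\perp$ is the hermitian
orthogonal complement of the space $L$ of vectors in $H_\chi$ with finite $\G_s$-orbit. If
$W_s^\perp$ is a hyperplane meeting $H_{\chi,+}$, then it equals $K_s$ and is
nondegenerate, so that $K_s\cap L=0$. Conversely, if $K_s$ is a hyperplane with
$K_s\cap L=0$, then $\dim L=1$ and $K_s=W_s^\perp$.

As for (3), the norm of $\alpha$ tends to infinity at every point of $S^\sst-S^f$ by Lemma
\ref{lemma:proper} and \eqref{eq:compare}. In view of \eqref{eq:unit}, it remains to see
that $v\cdot\alpha$ is holomorphic at $s$ for every $\G_s$-invariant $v\in H(\QQ)$. It is
holomorphic at the nearby points of $S^f$. If $s$ has closed orbit, it is bounded by Lemmas
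\ref{lemma:closed} and \ref{lemma:bounded} and \eqref{eq:compare}, and so extends by
normality. If $s$ lies on no divisor in $S^\sst-S^f$, it extends by Hartogs' theorem.
\end{proof}

\begin{remark}
The isomorphism in (2) is algebraic when $\G\bs\DD$ is embedded in projective space by
automorphic forms \cite{bb}. Indeed, forms of weight divisible by $d$ extend from $M^f$ to
sections of powers of $\Ocal_M(1)$ by Hartogs' theorem, and these are algebraic since $M$ is
projective.
\end{remark}

\begin{remark}\label{rem:compare}
Corollary 2.2 of \cite{ls} has (2) without $(*)$. The step that fails is the last equality
in the proof of Proposition 1.10 there, according to which every kernel hyperplane misses
the image. If the kernel hyperplanes meeting $H_{\chi,+}$ form a single orbit, as in
\cite{ls3}, then by (2) they are all omitted unless $P$ is onto. Our example casts no doubt
on such applications.

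The tightness clause of \cite{ls} claims that the sheaf with stalks $\CC\otimes V_s$ equals
$j_*\HH$, which is then a boundary extension. The equality is false in general. Part (3)
retains the assertion that $j_*\HH$ is a boundary extension. It does so on the quotient,
which is where the argument of \cite{ls} takes place, and on all of $S^\sst$ if
$S^\sst-S^f$ contains no divisor. By (iv) there is no such divisor if $S^\sst=S^\st$, or if
$S$ is a projective space, for then it would have an invariant equation. When such a divisor
exists, we claim nothing at its points with nonclosed orbit.
\end{remark}

\section{An example}\label{sect:example}

\subsection*{Seven points on the affine line}
Let $Y$ be the set of nonzero $a\in\CC^7$ with $\sum a_i=0$, and put
$g_a(y)=\prod_i(y-a_i)$. Let $X_a$ be the closure of the surface
\[
z^2=x^4+g_a(y)
\]
in a projective toric resolution of $\PP(7,4,14,1)\supset\CC^3$. It meets the strata at
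infinity transversally, in a set independent of $a$, and it is smooth if the $a_i$ are
distinct. The simplex spanned by the exponents of $1,x^4,y^7,z^2$ has $(1,1,1)$ as its only
interior lattice point. So $\alpha=dx\wedge dy/z$ is regular on $X_{a,\reg}$ and spans
$H^{2,0}$ of a smooth fiber. We let $\mu_4$ act on $x$ in such a way that $\alpha$ has
character $\chi$.

Through $x=w\xi$, $z=w^2\eta$, the affine part where $g_a\ne0$ is an unramified quotient of
the product of the curves $\eta^2=\xi^4+1$ and $w^4=g_a(y)\ne0$, and
$\alpha=(d\xi/\eta)\wedge(dy/w)$. This identifies $\HH_\chi$ with the eigenspace containing
$dy/w$ in the first cohomology of $w^4=g_a(y)$. That is the Deligne--Mostow local system for
eight weights $\frac14$, the eighth point being $\infty$. Its monodromy group $\G_0$ preserves
a $\ZZ[\sqrt{-1}]$-lattice, and we need the following facts about it.
\begin{enumerate}
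\item[(a)] (See \cite{mcmullen}.) A chain of arcs joining $a_1,\dots,a_7$ gives a basis
$e_1,\dots,e_6$ of $H_\chi$ in which the suitably scaled hermitian form satisfies
$h(e_i,e_i)=|h(e_i,e_{i+1})|^2=2$ and $h(e_i,e_j)=0$ for $|i-j|>1$. The full twist of $p$
consecutive points multiplies the $p-1$ vectors between them by $t^p$ and fixes their
orthogonal complement. Here $t$ is a fixed primitive fourth root of unity.
\item[(b)] (See \cite[\S10]{dm}.) Take the space of ordered $8$-tuples in $\PP^1$, no four of
them equal, modulo projective equivalence. The period map is an isomorphism from its ramified
covering for the projective monodromy group onto the $5$-ball $\DD$.
\end{enumerate}
By (a), the leading principal minors of $h$ are $2,2,0,-4,-8,-8$.

\begin{lemma}\label{lemma:ex}
For every $a\in Y$ the class of $\alpha$ in $H^2(X_{a,\reg},\CC)$ is nonzero. If no four of the
$a_i$ are equal, then the local monodromy group $\G_a$ is finite and $\|\alpha\|$ is bounded
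near $a$. Otherwise $\G_a$ is infinite and $\|\alpha\|$ tends to infinity at $a$.
\end{lemma}
\begin{proof}
If the class vanishes, then $dy/w=d(R/w)$ for some $R\in\CC[y,1/g_a]$, which means that
$R'-Rg_a'/4g_a=1$. Comparing orders at the roots of $g_a$ shows that $R$ is a polynomial
vanishing at each of them. Comparing orders at $\infty$ gives $\deg R=1$. But $g_a$ has at
least two distinct roots.

If no four $a_i$ are equal, then by (a) $\G_a$ fixes the orthogonal complement of a positive
definite subspace. So it fixes a point of $\DD$ and is finite. Otherwise it contains, for a
suitable numbering, the reflections in $e_1,e_2,e_3$. Their span is degenerate, so they have no
common fixed point in $\DD$ and $\G_a$ is infinite. Finally, $\|\alpha\|^2$ is a constant
multiple of $\int_\CC|g_a|^{-1/2}$, and the claims about it follow from H\"older's inequality
and Fatou's lemma.
\end{proof}

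To get a family over a projective base we add a level structure. Let $\G\subset\G_0$ consist of
the elements congruent to $1$ modulo $3$. A root of unity $\zeta$ that is an eigenvalue of such
an element equals $1$, since $(\zeta-1)/3$ is an algebraic integer. Let $Y'\to Y$ be the normal
finite covering defined by $\G$. Let $\CC^\times$ act on $(x,y,z)$ with weights $(7,4,14)$ and on
$a$ with weight $4$. The action lifts to $Y'$, because the loop in $\CC^\times$ has monodromy
$(t^7)^4=1$. The fourth roots of unity then act as the covering transformations given by the
four scalars in $\G_0$.

This action on $Y'$ is free. Indeed, only a fourth root of unity can have a fixed point. If the
corresponding scalar $\lambda$ fixes a point over $a$, then $\lambda\g\in\G_a$ for some
$\g\in\G$. Since $\G_a$ has a nonzero invariant vector in $H_\chi$ by Lemma \ref{lemma:ex},
$\lambda^{-1}$ is an eigenvalue of $\g$, and so $\lambda=1$.

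The family and the line bundle spanned by $\alpha$ therefore descend to a family $f$ and a line
bundle $\Fcal$ on $S=\CC^\times\bs Y'$. This is a normal variety, finite over $\PP^5$.

\begin{proposition}
With $G$ trivial, $l=4$ and $k=1$, these data satisfy all the hypotheses of Section
\ref{sect:geometry}. Let $s\in S-S^f$ lie over $a=(2,2,2,2,2,-5,-5)$. Then $K_s$ is a hyperplane
such that $\PP(K_s)$ meets the image of $P$, and $\CC\otimes V_s\ne(j_*\HH)_s$.
\end{proposition}
\begin{proof}
As $\alpha$ has weight $-3$, the bundle $\Fcal^{\otimes4}$ is the pull-back of
$\Ocal_{\PP^5}(3)$, so $\Fcal$ is ample. Conditions (i)--(iii) are clear. Lemma \ref{lemma:ex}
gives (v), and also (iv), since $S-S^f$ has codimension $3$. Over the tuples of distinct points,
$\widetilde S^f\to\PP^5$ is the covering for the projective monodromy group $\G_0/\mu_4$. So
$\widetilde S^f$ is the open part of the covering in (b) where no $a_i$ is infinite. This proves
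(vi) and shows that the image of $P$ is $\G_0$-invariant.

The group $\G_a$ acts trivially on $H_\chi/K_s$, which is nonzero. It contains the full twist of
$a_1,\dots,a_5$, which multiplies $e_1,\dots,e_4$ by $t$, and that of $a_6,a_7$, which is the
reflection in $e_6$. Hence $K_s$ is the span of $e_1,\dots,e_4,e_6$.

Write $e_6=e'+e''$, with $e'$ in the span of $e_1,\dots,e_5$ and $e''$ orthogonal to that span.
The last two minors give $h(e'',e'')=1$, and so $h(e',e')=1$. The full twist $\tau$ of
$a_1,\dots,a_6$ acts on this span as $t^6=-1$. So $\tau e_6=e''-e'$ is orthogonal to $e_6$, as well
as to $e_1,\dots,e_4$. Thus $K_s$ is the $\tau$-translate of the mirror of the reflection in $e_6$.
That mirror contains the period of a tuple in which only $a_6$ and $a_7$ coincide. Such a tuple has
finite local monodromy, and so $\PP(K_s)$ meets the image of $P$.

Finally, $\G_a$ acts on $e_6$ by $\pm1$, so that $\G_s=\G\cap\G_a$ fixes $e_6$. But the $\chi$-part
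of $\CC\otimes V_s$ is the line orthogonal to $K_s$, which is spanned by $\tau e_6$.
\end{proof}

As Corollary \ref{cor:main} predicts, the point $s$ violates $(*)$: the vector $e_6\in K_s$ has a
finite orbit.

\begin{thebibliography}{99}

\bibitem{bb}
W.~L.~Baily, A.~Borel: \emph{Compactification of arithmetic quotients of bounded symmetric
domains}, Ann. of Math. 84 (1966), 442--528.

\bibitem{bredon}
G.~E.~Bredon: \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{dm}
P.~Deligne, G.~D.~Mostow: \emph{Monodromy of hypergeometric functions and non-lattice integral
monodromy}, Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem{kn}
G.~Kempf, L.~Ness: \emph{The length of vectors in representation spaces}, in: Algebraic geometry
(Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{kirwan}
F.~Kirwan: \emph{Cohomology of quotients in symplectic and algebraic geometry}, Math. Notes 31,
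Princeton University Press, 1984.

\bibitem{laza}
R.~Laza: \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. 172 (2010),
673--711.

\bibitem{looijenga}
E.~Looijenga: \emph{Compactifications defined by arrangements I, II}, Duke Math. J. 118 (2003),
151--187, and 119 (2003), 527--588.

\bibitem{looijenga4}
E.~Looijenga: \emph{The period map for cubic fourfolds}, Invent. Math. 177 (2009), 213--233.

\bibitem{ls}
E.~Looijenga, R.~Swierstra: \emph{On period maps that are open embeddings}, arXiv:math/0512489;
J. Reine Angew. Math. 617 (2008), 169--192.

\bibitem{ls3}
E.~Looijenga, R.~Swierstra: \emph{The period map for cubic threefolds}, Compos. Math. 143 (2007),
1037--1049.

\bibitem{mcmullen}
C.~T.~McMullen: \emph{Braid groups and Hodge theory}, Math. Ann. 355 (2013), 893--946.

\bibitem{git}
D.~Mumford, J.~Fogarty, F.~Kirwan: \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

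\bibitem{shen}
D.~Shen: \emph{The MMP singularities of GIT versus Baily--Borel compactifications, II: locally
symmetric varieties of type IV}, arXiv:2612.38639.

\bibitem{yz}
C.~Yu, Z.~Zheng: \emph{Moduli spaces of symmetric cubic fourfolds and locally symmetric varieties},
arXiv:1806.04873.

\end{thebibliography}

\end{document}
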